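\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Limits of discrete right orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A right order on a group is discrete if it has a least positive
element. We show that if every nontrivial relatively convex subgroup of
a right-orderable group has a discrete right order, then every right
order on the group is a limit of discrete ones. This applies to all
orderable groups with no noncyclic subgroup of $\Q$, to all
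right-orderable fundamental groups of compact $3$-manifolds, and to the
braid groups. We also determine which subgroups of torsion-free
one-relator groups have discrete right orders. In particular, a
nontrivial torsion-free one-relator group has one unless it is a
Baumslag--Solitar group $\BS(1,-n)$ with $n\ge2$. Finally, we give
examples showing that the hypotheses on orderable groups are needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{right order} on a group $G$ is a strict total order preserved by
multiplication on the right. It is an \emph{order} if multiplication on
the left preserves it too, and $G$ is called right-orderable or orderable
accordingly. A right order is determined by its cone of positive
elements. It is \emph{discrete} if this cone has a least element, and
\emph{dense} otherwise. A right order is a \emph{limit of discrete right
orders} if each finite set of its positive elements is positive in some
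discrete right order. This is the notion of limit in the usual topology
on the space of right orders.

A subgroup of $G$ is \emph{relatively convex} if it is convex in some
right order on $G$. A least positive element generates a convex subgroup
\cite[Lemma 1.1]{LRR}. All our groups act on the right. The following
standard facts will be used constantly.

\begin{Lem}\label{Lbasic}
Let $G$ be right-orderable.
\begin{enumerate}
\item Let $G$ act on a totally ordered set, preserving the order, and let
$H$ be the stabilizer of a point $\omega$. If $P$ is the cone of a right
order on $H$, then $P\cup\{g\mid\omega g>\omega\}$ is the cone of a right
order on $G$ in which $H$ is convex. Every relatively convex subgroup is
such a stabilizer.
\item Relative convexity is transitive and is preserved by intersections.
The kernel of a homomorphism to a right-orderable group is relatively
convex. A relatively convex subgroup contains all roots of its elements,
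and has infinite index if it is proper.
\item If a relatively convex subgroup of $G$ has a discrete right order,
then so does $G$.
\end{enumerate}
\end{Lem}

\begin{proof}
The set in (1) is a semigroup containing exactly one of $g,g^{-1}$ for
each $g\ne1$, and $\omega g<\omega h$ implies $g<h$. Conversely, the right
cosets of a convex subgroup are totally ordered. Now (2) and (3) follow
by using lexicographic orders, and by noting that a finite orbit in an
ordered set is a single point.
\end{proof}

We call a nontrivial right-orderable group \emph{purely dense} if it has
no discrete right order. By (3), every nontrivial relatively convex
subgroup of a purely dense group is purely dense.

Linnell, Rhemtulla and Rolfsen \cite{LRR} characterized the groups with a
discrete order. For right orders they gave a sufficient condition
\cite[Theorem 3.5]{LRR}, which produces a discrete right order on every
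nontrivial finitely generated orderable group. Antol\'{\i}n, Dicks and
\v{S}uni\'c \cite{ADS} later showed that all maximal cyclic subgroups of
locally residually torsion-free nilpotent groups are relatively convex. A
lemma of Clay \cite[\S2]{CZ} goes further: in an orderable group, every
$g\ne1$ lies in a relatively convex subgroup which embeds in $\Q$. This
settles the existence of discrete right orders on orderable groups.
Approximation by \emph{dense} right orders is studied in
\cite{Clay,ClayReimer}. Approximation by discrete ones was raised as a
question, for abelian groups, in \cite[\S4.1]{Clay}.

We improve the existence theorems in two ways, by passing from existence
to approximation and by going beyond orderable groups. Let $G$ be a
countable right-orderable group which is orderable, or a one-relator
group, or the fundamental group of a compact $3$-manifold, or a braid
group. Our results show that the following are equivalent, and that both
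always hold in the last two cases.
\begin{itemize}
\item $G$ has no noncyclic subgroup which embeds in $\Q$.
\item Every right order on every nontrivial subgroup of $G$ is a limit of
discrete right orders.
\end{itemize}
For $3$-manifold groups and one-relator groups we know of no earlier
general result even on existence.

In the next section we prove the approximation theorem, apply it to
orderable groups, and answer Clay's question. In Section~\ref{Strees} we
show that the groups $\BS(1,-n)$, $n\ge2$, are the only countable purely
dense groups which split over a cyclic subgroup. This is used in
Section~\ref{Sone} to list the purely dense subgroups of one-relator
groups, and in Section~\ref{Sthree} to treat $3$-manifold groups. Braid
groups are also dealt with there.

The final section contains examples. One of them shows that the above
equivalence fails for right-orderable groups in general, even for unions
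of hyperbolic groups. We have not been able to decide whether it holds
for all right-orderable hyperbolic groups.

\section{Limits of Discrete Right Orders}

A \emph{cut} in a right-ordered group $G$ is a nonempty proper subset $Y$
such that $x<y\in Y$ implies $x\in Y$. The cuts are totally ordered by
inclusion, and $G$ acts on them preserving this order. A cut
\emph{separates} two elements if it contains exactly one of them.

\begin{Lem}\label{Lcut}
Let $I$ be the set of $g\in G$ which are not separated from $1$ by any
cut with nontrivial stabilizer. Then $I$ is a convex subgroup, order
isomorphic to a subgroup of $\R$. In particular, a nonabelian
right-orderable group has a proper nontrivial relatively convex subgroup.
\end{Lem}

\begin{proof}
Not being separated by such a cut is a $G$-invariant equivalence relation
with convex classes. So the class $I$ of $1$ is a convex subgroup. If
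$g,h\in I$ and $1<g^n<h$ for all $n>0$, then the cut
$\{x\mid x<g^n\text{ for some }n\}$ is fixed by $g$ and separates $1$ from
$h$, which is impossible. Thus $I$ is Archimedean, and it embeds in $\R$
by Conrad's theorem \cite{Conrad}. If $G$ is nonabelian then $I\ne G$, so
some cut has nontrivial stabilizer. No cut is fixed by all of $G$.
\end{proof}

\begin{Thm}\label{Tlimit}
Let $G$ be a nontrivial right-orderable group with no purely dense
relatively convex subgroup. Then every right order on $G$ is a limit of
discrete right orders.
\end{Thm}

\begin{proof}
Fix a right order and a nonempty finite set $S$ of positive elements. Let
$s$ be the least element of $S$, and let $I$ be as in Lemma~\ref{Lcut}.

Suppose $s\notin I$. Then some cut $Y$ with nontrivial stabilizer $H$
contains $1$ but not $s$. For $g\in S$ we have $g\in Yg\setminus Y$, so
$Yg>Y$. By hypothesis $H$ has a discrete right order, and
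Lemma~\ref{Lbasic}(1) extends it to a discrete right order on $G$ in
which $S$ is positive.

Suppose $s\in I$. Since $Ig>I$ for $g\in S\setminus I$, it suffices to
find a discrete order on $I$ in which $S\cap I$ is positive. If $I$ has
rank one, then it is cyclic because it is not purely dense, and the given
order will do. Otherwise, approximate the embedding $I\to\R$, on the
rational span of $S\cap I$, by a rational linear functional. Extending
this linearly gives a homomorphism $\psi\colon I\to\Q$ which is positive
on $S\cap I$. Its kernel is nontrivial and relatively convex in $G$, so
has a discrete order. Extend this order to $I$ by means of $\psi$.
\end{proof}

\begin{Cor}\label{Cord}
For an orderable group $G$ the following are equivalent.
\begin{enumerate}
\item Every subgroup of $G$ which embeds in $\Q$ is cyclic.
\item Every nontrivial subgroup of $G$ has a discrete right order.
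\item Every right order on every nontrivial subgroup of $G$ is a limit of
discrete right orders.
\end{enumerate}
\end{Cor}

\begin{proof}
Clay's lemma \cite[\S2]{CZ}, applied to each subgroup, shows that (1)
implies (2). Theorem~\ref{Tlimit} shows that (2) implies (3). Finally (3)
implies (1), because noncyclic subgroups of $\Q$ are purely dense.
\end{proof}

Finite generation is no substitute for (1), as Example~\ref{Efg} will
show. It does suffice for approximating two-sided orders.

\begin{Prop}\label{Pfg}
Every order on a nontrivial finitely generated group $G$ is a limit of
discrete right orders.
\end{Prop}

\begin{proof}
Let $S$ be a finite set of positive elements and let $C$ be the largest
proper convex subgroup. Then $C$ is normal and $G/C\cong\Z^m$ is order
isomorphic to a subgroup of $\R$. For any $a\notin C$,
\cite[Lemma 3.4]{LRR} gives a right order on $\langle a,C\rangle$ with
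least positive element $a$, in which $a^kc$ is positive whenever
$1<c\in C$.

If $m\ge2$, choose $\psi\colon G\to\Z$ killing $C$ and positive on
$S\setminus C$. Choose $a\in\ker\psi$ with primitive image in $G/C$.
Extend the right order on $\langle a,C\rangle$ first to $\ker\psi$, and
then to $G$ by means of $\psi$.

If $m=1$, we may assume $C\ne1$. Write $G=\langle t\rangle C$ with $t>1$,
so that the elements of $S\setminus C$ have the form $t^kc$ with $k>0$.
Choose $d\in C$ with $d>1$ and $dc>1$ for each of these $c$, and put
$a=td^{-1}$. Then $t^kc=(ad)^kc=a^kc'$, where $c'$ is a product of
conjugates of $d$ and of $dc$. Hence $c'>1$, and $S$ is positive in the
new right order.
\end{proof}

Clay asked for the closure of the set of discrete orders on a
torsion-free abelian group $A$. Here is the answer without hypothesis
(1). Call $a\ne0$ \emph{primitive} if $A/\langle a\rangle$ is
torsion-free.

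\begin{Prop}
A dense order on $A$ is a limit of discrete orders if and only if, for
each finite set $S$ of positive elements, some primitive element has no
nonzero multiple in the semigroup generated by $S$.
\end{Prop}

\begin{proof}
If $a$ is such an element, then the image of $S$ in $A/\langle a\rangle$
generates a semigroup without $0$, so it is positive in some order. This
lifts to an order on $A$ with least positive element $a$.

Conversely, whenever $s\in S$ is a positive multiple of a primitive
element $a_s$, write $a_s=x_s+y_s$ with $x_s,y_s$ positive. Take a
discrete order in which $S$ and all the $x_s,y_s$ are positive. Its least
positive element $a$ is primitive. If a multiple of $a$ were a sum of
elements of $S$, then by convexity each summand $s$ would be a positive
multiple of $a$. Then $a=x_s+y_s$, which is absurd.
\end{proof}

\section{Groups Acting on Trees}\label{Strees}

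We use Bass--Serre theory \cite{Serre}, subdividing edges when necessary
to avoid inversions. An automorphism of a tree with no fixed point is
called a \emph{translation}; it has an invariant line, its axis.

\begin{Lem}\label{Leasy}
A nontrivial right-orderable group $G$ has a discrete right order in each
of the following cases.
\begin{enumerate}
\item $G$ is virtually polycyclic.
\item $G$ is free, or is nonabelian and locally free.
\item $G$ acts on a tree, and some edge on the axis of a translation has
trivial stabilizer. This includes all nontrivial free products.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) A nontrivial relatively convex subgroup of least Hirsch length has no
proper nontrivial relatively convex subgroup. It is therefore abelian by
Lemma~\ref{Lcut}, and hence cyclic.

(2) We may assume $G$ is nonabelian. A nontrivial commutator in a free
group is not a proper power \cite{Sch}, so a nontrivial commutator
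generates a maximal cyclic subgroup of $G$. Such a subgroup is relatively
convex, because every noncyclic finitely generated subgroup of $G$ maps
onto $\Z^2$ \cite[\S2]{ADS}.

(3) Collapsing the other orbits of edges shows that $G\cong\Z$, or
$G=A*B$ with $A,B\ne1$. In the second case the kernel of $G\to A\times B$
is nontrivial, free and relatively convex.
\end{proof}

For $n\ne0$ let $\BS(1,n)=\langle a,t\mid t^{-1}at=a^n\rangle$. The next
lemma is well known.

\begin{Lem}\label{LBS}
The group $\BS(1,n)$ is purely dense if and only if $n\le-2$.
\end{Lem}

\begin{proof}
For $n=\pm1$ the group is polycyclic. For $n\ge2$, the subgroup
$\langle t\rangle$ is the stabilizer of $0$ in the affine action on $\R$.

Let $n\le-2$, and suppose $z$ is a least positive element. Every element
of the normal subgroup $M\cong\Z[1/n]$ generated by the conjugates of $a$
has a proper root, so $z\notin M$. In the ordered set of cosets of
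$\langle z\rangle$, the convex hulls of the $M$-orbits form an invariant
partition. The hull $J$ containing $\langle z\rangle$ is preserved by $z$
and $M$, hence by a nontrivial power of $t$, hence by $t$. Since $J$ is
also the hull of an infinite $\langle a\rangle$-orbit, $a$ moves all its
points in the same direction. Then $t^{-1}at$ moves them in that
direction too, contradicting $n<0$.
\end{proof}

In the following proof one factor of an amalgam is conjugated by a
homeomorphism commuting with the edge group. This device is classical;
for related perturbations of right orders see \cite{Rivas,ABR}.

\begin{Thm}\label{Tcyclic}
Let $G$ be a countable purely dense group acting on a tree. If some edge
on the axis of a translation has cyclic stabilizer, then
$G\cong\BS(1,-n)$ for some $n\ge2$.
\end{Thm}

\begin{proof}
The stabilizer $C=\langle c\rangle$ is infinite by Lemma~\ref{Leasy}(3).
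After collapsing the other orbits of edges, $G$ is an amalgam $A*_CB$
with $A\ne C\ne B$, or an HNN extension over $C$.

We first show that no such amalgam is purely dense. If $C$ is relatively
convex in both $A$ and $B$, then it is relatively convex in $G$ by
\cite[\S3]{ADS}, and we are done. So we may assume that some
$u\in A\setminus C$ lies in every relatively convex subgroup of $A$
containing $C$. Choose also $x\in B\setminus C$.

Let $G$ act on $\R$ by increasing homeomorphisms so that $0$ has trivial
stabilizer \cite{DNR}. Every point fixed by $c$ is fixed by $u$, so $u$
preserves each component of $\{y\mid yc\ne y\}$. Suppose $J$ is a
component containing a point $y$ of the orbit of $0$. Then $y$ and $yu$
have distinct images in the circle $J/C$. The orientation preserving
homeomorphisms of a circle are transitive on ordered pairs of distinct
points. Lifting to $J$, we obtain the following.
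\begin{equation}\label{Ebend}
\parbox{0.85\textwidth}{If $p,q\in J$ lie in different $C$-orbits, there
are an integer $m$ and an increasing homeomorphism $h$, supported in $J$
and commuting with $c$, such that $p\,h^{-1}uh\,c^m=q$.}
\end{equation}
Conjugating the action of $A$ by a homeomorphism which commutes with $c$,
and leaving the action of $B$ alone, gives a new action of $G$.

Let $J$ and $J'$ be the components containing $0$ and $0x$. If $J=J'$,
apply \eqref{Ebend} with $p=0$ and $q=0x$. In the new action
$g=uc^mx^{-1}$ fixes $0$. If $J\ne J'$, choose $q\in J$ so close to $0$,
but distinct from it, that $q\notin0C$ and $qx\in J'\setminus0xC$. Apply
\eqref{Ebend} in $J$ and in $J'$ simultaneously, so that in the new
action $0\,uc^m=q$ and $(qx)\,uc^{m'}=0x$. Then $g=uc^mxuc^{m'}x^{-1}$
fixes $0$.

In both cases $g$ is cyclically reduced, so it is a translation whose
axis contains the edge stabilized by $C$. The stabilizer $H$ of $0$ in
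the new action is relatively convex and contains $g$, and $H\cap C=1$
because $0\in J$. By Lemma~\ref{Leasy}(3), $H$ has a discrete right
order, and so does $G$.

Thus $G=\langle A,t\mid t^{-1}Ct=C'\rangle$ is an HNN extension. The
kernel of the natural map to $\Z$ is purely dense. It equals
$N^-*_CN^+$, where $N^-$ and $N^+$ are generated by the groups
$t^{-i}At^i$ with $i<0$ and $i\ge0$ respectively. By the first part,
$N^+=C$ or $N^-=C$, so $A=C$ or $A=C'$. Hence $G\cong\BS(1,n)$ for some
$n$, and Lemma~\ref{LBS} finishes the proof.
\end{proof}

\section{One-relator Groups}\label{Sone}

Torsion-free one-relator groups are locally indicable \cite{Brodskii} and
hence right-orderable \cite{BH}. We allow countable generating sets.

For a right-ordered group $N$, let $\Q((N))$ be the right $\Q N$-module
of formal sums $\sum q_gg$ with well ordered support. The sign of the
first nonzero coefficient defines an $N$-invariant total order on it. We
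need Dubrovin's theorem that \emph{every nonzero element of $\Q N$ acts
bijectively on $\Q((N))$}; see \cite{Dubrovin} or \cite{Bergman}. We
shall use it to construct affine actions with useful point stabilizers.
This is modelled on the use of cocycles with values in affiliated
operators by Peterson and Thom \cite{PT}.

\begin{Thm}\label{Tone}
A subgroup of a torsion-free one-relator group is purely dense if and
only if it is isomorphic to a noncyclic subgroup of $\Q$, or to
$\BS(1,-n)$ with $n\ge2$.
\end{Thm}

\begin{proof}
Such a subgroup has cohomological dimension at most two \cite{LS}. If it
is solvable, then it embeds in $\Q$ or is some $\BS(1,n)$, by
Gildenhuys \cite{Gil}. In view of Lemma~\ref{LBS}, it remains to show
that a nonsolvable subgroup $H$ cannot be purely dense. Suppose it is. We
use induction on the length $\ell$ of the cyclically reduced relator. If
the relator involves at most one generator, the group is free and
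Lemma~\ref{Leasy} applies.

Otherwise we use the Magnus--Moldavanski\u{\i} construction
\cite[\S IV.5]{LS}. It embeds our group in a torsion-free group
$G=\langle t,a,b,\dots\mid r\rangle$, where the cyclically reduced word
$r$ involves $a$, has exponent sum zero in $t$, and has fewer than $\ell$
letters other than $t^{\pm1}$. Put $a_i=t^{-i}at^i$, $b_i=t^{-i}bt^i$,
and so on. The kernel of the $t$-exponent map is
\[
N=\langle a_i,b_i,\dots\ (i\in\Z)\mid r_i\ (i\in\Z)\rangle,
\]
where $r_i$ is a cyclically reduced word of length less than $\ell$, and
the least and greatest subscripts of $a$ in $r_i$ are $i$ and $i+k$. Let
$X$ consist of $a_0,\dots,a_{k-1}$ and all the generators $b_i,\dots$
not arising from $a$. Then $X$ freely generates a subgroup $C$, and $G$
is an HNN extension of $A=\langle X,a_k\mid r_0\rangle$ over $C$.

The group $H\cap N$ is again nonsolvable and purely dense, so we may
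assume $H\le N$. Consider the action of $H$ on the Bass--Serre tree of
$G$. By induction, $H$ fixes no vertex. If it contained no translation,
each of its finitely generated subgroups would fix an edge, and $H$ would
be locally free, contrary to Lemma~\ref{Leasy}(2). So after conjugation,
$H$ contains a translation whose axis contains the edge stabilized by
$C$. Collapse all edges outside the $N$-orbit of this edge. We obtain a
tree $T$ whose edges are the cosets $Cg$, $g\in N$.

Next we construct an affine action. Give $N$ a right order, let
$V=\bigoplus_{x\in X}e_x\Q((N))$, and order $V$ lexicographically. We
claim there is a map $\delta\colon N\to V$ with
\[
\delta(gh)=\delta(g)h+\delta(h),\qquad\delta(x)=e_x\quad(x\in X).
\]
Values of $\delta$ on the generators extend to $N$ provided that for each
$i$ we have $\sum_y\delta(y)D_y(r_i)=0$. Here $y$ runs over the
generators, and the right Fox derivative $D_y(r_i)\in\Z N$ is a signed
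sum of suffixes of $r_i$, one for each occurrence of $y^{\pm1}$. No
proper nonempty subword of $r_i$ is trivial in $N$ \cite{Wein}, and $r_i$
is cyclically reduced, so these suffixes are distinct in $N$. Thus
$D_y(r_i)\ne0$ if $y$ occurs in $r_i$. By Dubrovin's theorem we can solve
the equations for $r_0,r_1,\dots$ in turn to find
$\delta(a_k),\delta(a_{k+1}),\dots$, and those for $r_{-1},r_{-2},\dots$
to find $\delta(a_{-1}),\delta(a_{-2}),\dots$. This proves the claim.

Now $v*g=vg+\delta(g)$ is an order preserving action of $N$ on $V$. Each
$g\ne1$ has exactly one fixed point $p(g)$, namely the solution of
$p(g)(1-g)=\delta(g)$.

Let $V_C\subseteq V$ consist of the elements supported in $C$. For
$g\in C$, regard $e_xg$ as the edge from $g$ to $xg$ in the Cayley tree
of $C$. If $1\ne c\in C$, then $\delta(c)$ is the path from $1$ to $c$.
So $\delta(c)=\gamma(1-c)+\sigma$, where $\gamma$ is the path from $1$ to
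the axis of $c$ in the Cayley tree, and $\sigma$ is a fundamental segment
of that axis. Hence $p(c)=\gamma+q$, where $q(1-c)=\sigma$. The part of
$q$ supported on the axis satisfies the same equation, so it is all of
$q$. Also $q$ has infinite support, since otherwise the coefficients of
$\sigma$ would sum to zero over each $\langle c\rangle$-orbit of edges.
We draw two conclusions.
\begin{enumerate}
\item[(a)] $p(c)\in V_C$.
\item[(b)] If $c,c'\in C\setminus\{1\}$ and $p(c)=p(c')$, then their axes
in the Cayley tree share infinitely many edges, so $c$ and $c'$ commute.
\end{enumerate}

For an edge $Cg$ of $T$ put $E(Cg)=V_C*g=V_Cg+\delta(g)$. By (a), this
set contains the fixed point of each nontrivial element stabilizing the
edge. If $Cg\ne Cg'$ then $V_Cg\cap V_Cg'=0$, so $E(Cg)$ and $E(Cg')$
have at most one common point.

Let $h\in H$ be a translation of $T$. The stabilizer of $p(h)$ in $H$ is
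relatively convex, hence purely dense. By Lemma~\ref{Leasy}(3), each edge
$Cg$ on the axis of $h$ is fixed by a nontrivial element of this
stabilizer, and so $p(h)\in E(Cg)$. It follows that two translations in
$H$ whose axes share two edges have the same fixed point in $V$. For any
two translations $h,h'\in H$, either the axes share a ray, or for large
$m$ the element $h^mh'^m$ is a translation whose axis shares a long
segment with each of them. Therefore all translations in $H$ fix the same
point $p$. As they form a conjugation invariant set, $H$ fixes $p$.

By (b), $H\cap C$ is cyclic. Theorem~\ref{Tcyclic} now shows that $H$ is
solvable, a contradiction.
\end{proof}

\begin{Cor}\label{Cone}
A nontrivial torsion-free one-relator group $G$ has a discrete right
order unless $G\cong\BS(1,-n)$ with $n\ge2$. Moreover, the three
conditions of Corollary~\ref{Cord} are equivalent for $G$, and they hold
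if $G$ is hyperbolic.
\end{Cor}

\begin{proof}
A noncyclic subgroup of $\Q$ is not a one-relator group, and it does not
embed in a hyperbolic group. Also $\BS(1,-n)$ contains $\Z[1/n]$. Now
apply Theorems~\ref{Tone} and~\ref{Tlimit}.
\end{proof}

\section{Three-manifold Groups and Braid Groups}\label{Sthree}

We begin with a lemma on locally indicable groups. We write $b_1$ for the
first rational Betti number.

\begin{Lem}\label{Lclosure}
Let $H$ be locally indicable and $1\ne g\in H$. Let $\mathcal K(g)$ be
the set of finitely generated subgroups $K\ni g$ such that every
homomorphism $K\to\Q$ killing $g$ is zero, and let $L(g)$ be their union.
Then $L(g)$ is a relatively convex subgroup, normalized by the normalizer
of $\langle g\rangle$. Each $K\in\mathcal K(g)$ has $b_1(K)=1$, and there
is a homomorphism $\varphi\colon L(g)\to\Q$ with $\varphi(g)=1$.
\end{Lem}

\begin{proof}
The set $\mathcal K(g)$ is closed under joins and depends only on
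$\langle g\rangle$. By local indicability, each of its members has
exactly one homomorphism to $\Q$ with $g\mapsto1$. This gives everything
except relative convexity.

By the generalized Burns--Hale theorem of \cite[\S2]{ADS}, it suffices to
show that for each nonempty finite $F\subseteq H\setminus L(g)$, the
group $\langle L(g),F\rangle$ has a homomorphism onto $\Z$ killing
$L(g)$. For $K\in\mathcal K(g)$, the homomorphisms
$\langle K,F\rangle\to\Q$ killing $K$ form a subspace of $\Q^F$. It is
nonzero because $\langle K,F\rangle\notin\mathcal K(g)$, and it shrinks
as $K$ grows. A nonzero vector common to all these subspaces gives the
required homomorphism.
\end{proof}

Let $\Gamma$ be the fundamental group of a closed aspherical
$3$-manifold, and assume $\Gamma$ is not virtually polycyclic. We recall
some standard facts, for which \cite{AFW} is a general reference. By
geometrization, $\Gamma$ acts on the tree $T$ dual to the geometric
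decomposition. In the nonorientable case we use the tree of the
orientation cover, which is canonical. The tree may be a single vertex,
and there may be inversions. For $L\le\Gamma$, let $L_v$ denote the
stabilizer in $L$ of a vertex $v$.
\begin{enumerate}
\item[(G1)] Edge stabilizers are virtually $\Z^2$, and only the identity
fixes a path of three edges.
\item[(G2)] For each vertex $v$, either $\Gamma_v$ is a lattice in
$\Isom(\mathbb H^3)$, or $\Gamma_v$ has an infinite cyclic normal
subgroup $Z_v$ such that $\Gamma_v/Z_v$ is a lattice in
$\Isom(\mathbb H^2)$. We say $v$ has hyperbolic or Seifert type
respectively. The edges at $v$ correspond equivariantly to the parabolic
fixed points of the lattice.
\end{enumerate}
Call a subgroup of $\Gamma_v$ \emph{nonelementary} if it is not virtually
abelian. Such a subgroup contains a loxodromic element, and a loxodromic
element fixes no edge. The other subgroups of $\Gamma_v$ are virtually
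polycyclic. The compact core theorem \cite{Scott} gives two more facts.
\begin{enumerate}
\item[(G3)] A nontrivial finitely generated subgroup $K$ of infinite
index in $\Gamma$ is the fundamental group of a compact aspherical
$3$-manifold with nonempty boundary. Hence $\chi(K)\le0$ and
$b_1(K)\ge1-\chi(K)$. In particular, subgroups of infinite index are
locally indicable; compare \cite{HS}.
\item[(G4)] If $v$ has hyperbolic type and $K$ is a finitely generated
nonelementary subgroup of infinite index in $\Gamma_v$, then $\chi(K)<0$.
Indeed, otherwise the core would be bounded by tori and Klein bottles,
every end of $\mathbb H^3/K$ would be a cusp, and $K$ would be a lattice.
\end{enumerate}

\begin{Lem}\label{Lsubtree}
A purely dense subgroup $L\le\Gamma$ has a unique minimal invariant
subtree $T_L$. If $v\notin T_L$, then $L_v$ fixes an edge. If $v\in T_L$,
then $L_v$ is nonelementary, and $L\cap Z_v\ne1$ when $v$ has Seifert
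type.
\end{Lem}

\begin{proof}
Suppose first that $L$ contains no translation. By (G1) it fixes a point
of $T$. As $L$ is not virtually polycyclic, it stabilizes no edge. So it
fixes a unique vertex $v$, we have $T_L=\{v\}$, and $L=L_v$ is
nonelementary. If $v$ had Seifert type and $L\cap Z_v=1$, then $L$ would
be a free group or a closed surface group. It would map onto $\Z$ with
nontrivial free kernel, contrary to Lemma~\ref{Leasy}(2).

Suppose next that $L$ contains a translation, so that $T_L$ is the union
of the axes. The group $\Gamma$ contains no $\BS(1,-n)$ with $n\ge2$, as
one sees by applying \cite{Shalen} to the orientation cover. So by
Theorem~\ref{Tcyclic}, each edge of $T_L$ has noncyclic stabilizer in
$L$. This stabilizer is torsion-free, so by (G1) it has finite index in
the stabilizer in $\Gamma$. Each vertex $v$ of $T_L$ lies on at least two
such edges. Hence $L_v$ contains parabolic elements with distinct fixed
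points, and meets $Z_v$ nontrivially in the Seifert case.

In both cases, if $v\notin T_L$ then $L_v$ fixes the first edge of the
path from $v$ to $T_L$.
\end{proof}

\begin{Thm}\label{Tthree}
Let $G$ be the fundamental group of a compact connected $3$-manifold, and
suppose $G$ is right-orderable. Then every right order on every
nontrivial subgroup of $G$ is a limit of discrete right orders. In
particular, if $G\ne1$ then $G$ has a discrete right order.
\end{Thm}

\begin{proof}
By Theorem~\ref{Tlimit} it suffices to show that $G$ has no purely dense
subgroup $H$. Since $G$ is torsion-free, cutting along spheres and discs
expresses it as a free product of cyclic groups and fundamental groups of
aspherical manifolds with incompressible, possibly empty, boundary. By
doubling, each of the latter embeds in the fundamental group of a closed
aspherical manifold. By the Kurosh theorem and Lemma~\ref{Leasy}, we may
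therefore assume $H\le\Gamma$, with $\Gamma$ as above.

By Lemma~\ref{Lsubtree}, $H$ is nonabelian. Using Lemma~\ref{Lcut} we may
replace it by a proper nontrivial relatively convex subgroup. Then $H$
has infinite index in $\Gamma$, and is locally indicable by (G3). Choose
a vertex $v$ of $T_H$.

For $1\ne g\in H$, let $L=L(g)$ and $\varphi$ be as in
Lemma~\ref{Lclosure}, and put $L'=\ker\varphi$. Then $L$ is purely dense,
hence nonabelian, so $L'$ is nontrivial and purely dense as well. Since
$L'$ is normal in $L$, we have $T_{L'}=T_L$.

Suppose $v$ has Seifert type, and take $1\ne g\in H\cap Z_v$. Then $H_v$
normalizes $\langle g\rangle$, so it normalizes $L$ and preserves $T_L$.
Since $H_v$ fixes no edge, $v$ lies in $T_L=T_{L'}$. Hence
$L'\cap Z_v\ne1$. But $\varphi(g)=1$, so $\varphi$ is injective on
$L\cap Z_v$, a contradiction.

Suppose $v$ has hyperbolic type, and take $g\in H_v$ loxodromic. Then
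$L_v$ fixes no edge, so $v\in T_L=T_{L'}$. Moreover $L'_v$ has infinite
index in $\Gamma_v$, because $\varphi(g)=1$. Replacing $H$ by $L'$, we
may assume that $H_v$ has infinite index in $\Gamma_v$. Again take
$g\in H_v$ loxodromic. As before $L(g)_v$ is nonelementary, so $K_v$ is
nonelementary for some $K\in\mathcal K(g)$.

Now $K$ is locally indicable with $b_1(K)=1$, so it is not a nontrivial
free product. Its action on a minimal subtree of $T$ therefore expresses
it as a finite graph of groups with nontrivial edge groups. These are
finitely generated and virtually abelian, so have Euler characteristic
zero. The vertex groups are then finitely generated, and $K_v$ is one of
them, since it fixes no edge. By (G3) and (G4),
$\chi(K)\le\chi(K_v)<0$. Hence $b_1(K)\ge2$, a contradiction.
\end{proof}

The Dehornoy order shows that the braid group $B_n$ has a discrete right
order. Much more is true.

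\begin{Thm}\label{Tbraid}
Every right order on every nontrivial subgroup of $B_n$ is a limit of
discrete right orders.
\end{Thm}

\begin{proof}
Suppose $n$ is least such that $B_n$ has a purely dense subgroup. A
homomorphism from a purely dense group to a right-orderable group either
is injective or has purely dense kernel. Hence no finite direct product
of groups $B_m$ with $m<n$ has a purely dense subgroup.

Regard $B_n$ as the mapping class group of a punctured disc, and let $H$
be any purely dense subgroup. Suppose $H$ preserves a nonempty system of
disjoint essential curves. Crushing the discs bounded by the outermost
curves gives a homomorphism $H\to B_m$ with $m<n$, whose kernel lies in a
product of smaller braid groups. This contradicts the previous paragraph,
so $H$ is irreducible. It is not virtually cyclic, so it contains a
pseudo-Anosov element \cite{Ivanov}.

Give the punctured disc a hyperbolic metric with geodesic boundary, and
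lift each braid so that it fixes a chosen boundary line of the universal
cover pointwise. Removing the closure of this line from the boundary
circle of the compactified cover leaves a copy of $\R$, on which $B_n$
acts by increasing homeomorphisms \cite{SW}. Abelian subgroups of $B_n$
are finitely generated \cite{BLM}, so $H$ is nonabelian. By H\"older's
theorem \cite{DNR}, it does not act freely. Passing to a stabilizer, we
may assume that $H$ fixes a point $\xi$. If $\xi$ lies on another
boundary line, replace it by an end of that line, so that $\xi$ is at
infinity.

Let $f\in H$ be pseudo-Anosov. By Nielsen--Thurston theory \cite{HT}, its
fixed point $\xi$ is an endpoint of a lifted leaf of $\lambda$, where
$\lambda$ is the stable or the unstable lamination of $f$. For $h\in H$,
the laminations $\lambda$ and $\lambda h$ thus have asymptotic leaves.
Half-leaves are dense in them, so $\lambda h=\lambda$. The stabilizer of
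$\lambda$ is virtually cyclic modulo the center of $B_n$ \cite{Ivanov}.
So $H$ is virtually polycyclic, contrary to Lemma~\ref{Leasy}(1). Thus no
braid group has a purely dense subgroup, and Theorem~\ref{Tlimit}
applies.
\end{proof}

For instance, the Dehornoy order is dense on the commutator subgroup of
$B_n$ for $n\ge3$ \cite{CR}. By Theorem~\ref{Tbraid}, it is nevertheless
a limit of discrete right orders on that subgroup.

\section{Examples}

A nontrivial finitely generated orderable group always has discrete right
orders, and they approximate all of its orders by Proposition~\ref{Pfg}.
They need not approximate all of its right orders.

\begin{Ex}\label{Efg}
Let $M=\Z[1/2]^2$ and $G=M\rtimes\langle t\rangle$, where $t$ acts by
$(x,y)\mapsto(2x,4y)$. This group is finitely generated, and is orderable
lexicographically. The elements $u=(2,-1)$ and $w=(-1,2)$ are positive in
some right order on $G$, because the functional $x+y$ is positive on
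both.

Suppose they are positive in a right order with least positive element
$z$. Every element of $M$ has a square root, so $z\notin M$. Conjugation
by $z^{\pm1}$ preserves positivity \cite[Lemma 3.2]{LRR}. Hence
$u'=(2^{j+1},-4^j)$ is positive for some $j\ge3$. But then
\[
u+2w=(0,3)\qquad\text{and}\qquad u'+2^{j+1}w=(0,\,2^{j+2}-4^j)
\]
are both positive, which is impossible as $2^{j+2}<4^j$.
\end{Ex}

One would like condition (1) of Corollary~\ref{Cord} to suffice for all
right-orderable groups. It does not, even if all centralizers of
nontrivial elements are cyclic.

\begin{Ex}\label{Ehyp}
Let $K=\langle g,x\mid xg\,xg^2\cdots xg^{100}\rangle$. The relator has
length $5150$ and is not a proper power. A piece contains at most one
$x$, so has length at most $201$. Thus the presentation satisfies
$C'(1/6)$, and $K$ is a nonabelian torsion-free hyperbolic one-relator
group. Let $c$ generate the maximal cyclic subgroup containing $g$. If
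$K$ acts on an ordered set and $c$ fixes a point, then $x$ fixes it too,
since otherwise the relator would move it. So no proper relatively convex
subgroup of $K$ contains $c$.

Put $G_0=K$. Given $G_i$, choose a generator $c_i$ of a maximal cyclic
subgroup of $G_i$, and let $G_{i+1}=G_i*_{c_i=c}K_i$, where $K_i$ is a
copy of $K$. Inductively, $G_{i+1}$ is right-orderable \cite{BG}, and it
is torsion-free hyperbolic \cite{BF} because the edge group is malnormal
in both factors. Malnormality also shows that a nontrivial element fixes
at most one edge of the Bass--Serre tree. Hence the centralizer in
$G_{i+1}$ of a nontrivial element of $G_i$ lies in $G_i$, and maximal
cyclic subgroups stay maximal. We can therefore arrange that every
maximal cyclic subgroup of every $G_j$ is chosen at some stage.

The union $G$ of the $G_i$ is right-orderable, and each of its nontrivial
elements has cyclic centralizer. A nontrivial relatively convex subgroup
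contains all roots of its elements, so it contains some $c_i$, and hence
$K_i$. It is therefore not cyclic, and $G$ is purely dense.
\end{Ex}

This group is an ascending union of hyperbolic groups, but is not
finitely generated. Whether a hyperbolic group can itself be purely dense
remains open. By our results, such a group cannot be orderable or split
over a cyclic subgroup, and it cannot be a one-relator group or a
$3$-manifold group.

\end{document}
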